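# Local correlation entropy on Peano continua: a sharp variational principle and the spectrum of values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Špitalský proved that, for a continuous map of a finite graph, the supremum of the local correlation entropies equals the topological entropy. We determine all Peano continua with this property: they are those in which all but countably many points are local cut points. On these spaces, every triple $0\le a\le b\le c<h_{\rm top}(f)$ occurs as the lower correlation entropy, upper correlation entropy and Kolmogorov–Sinai entropy of an ergodic measure. Every other Peano continuum carries a map of infinite entropy whose local correlation entropies all vanish. The main step is a horseshoe theorem of Misiurewicz type for this optimal class of Peano continua.

## 1. Introduction

Let $f$ be a continuous self-map of a compact metric space $(X,d)$. Put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$. For a Borel probability measure $\rho$, put
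$$c_n(\rho,\varepsilon)=(\rho\times\rho)\{(x,y):d_n(x,y)\le\varepsilon\}.$$
With $\rho_{x,N}=\frac1N\sum_{i<N}\delta_{f^ix}$, the *lower and upper local correlation entropies* [Ta, Šp] are
$$\underline h(f,x)=\lim_{\varepsilon\to0}\liminf_{n\to\infty}-\tfrac1n\log\limsup_{N\to\infty}c_n(\rho_{x,N},\varepsilon),$$
$$\overline h(f,x)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}-\tfrac1n\log\liminf_{N\to\infty}c_n(\rho_{x,N},\varepsilon).$$
The correlation entropies $\underline h(f,\mu)$ and $\overline h(f,\mu)$ of an invariant measure are defined in the same way from $c_n(\mu,\varepsilon)$.

### Known results

* **(K1)** [Ta, Šp] One always has $0\le\underline h(f,x)\le\overline h(f,x)\le h_{\rm top}(f)$. For ergodic $\mu$, also $\overline h(f,\mu)\le h_\mu(f)$.
* **(K2)** [Pe; Šp, §2.1] If $\mu$ is ergodic, then $\underline h(f,x)=\underline h(f,\mu)$ and $\overline h(f,x)=\overline h(f,\mu)$ for $\mu$-a.e. $x$.
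* **(K3)** [Šp, Theorem A] $\underline h(f^m,x)=m\,\underline h(f,x)$ and $\overline h(f^m,x)=m\,\overline h(f,x)$.
* **(K4)** [Šp, Theorem B] If $X$ is a finite graph, then $\sup_x\underline h(f,x)=\sup_x\overline h(f,x)=h_{\rm top}(f)$. For each $h<h_{\rm top}(f)$ there is a Cantor set on which $\underline h(f,\cdot)\ge h$.
* **(K5)** [Šp, Theorem C] There is a strictly ergodic subshift of positive entropy all of whose local correlation entropies vanish.

To my knowledge, (K4) is the best previous result of its kind. It rests on the horseshoe theorem of Misiurewicz [Mi] and Llibre–Misiurewicz [LM]. That theorem has since been extended to countably Markov mixing maps of tame graphs [BBPRV]. It also has an analogue for quasi-graphs, a class modelled on the Warsaw circle [LOZ]. In the other direction, every subshift embeds in a map of the Gehman dendrite with only one additional, trivial, ergodic measure [LOZ]; see also [KKM].

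### New results

A *Peano continuum* is a compact, connected, locally connected metric space. A point $x$ is a *local cut point* if $U\setminus\{x\}$ is disconnected for some connected open $U\ni x$. Call a Peano continuum **thin** if all but countably many of its points are local cut points. The *Gehman dendrite* is the infinite rooted binary tree compactified by its Cantor set of ends.

A **monotone $p$-horseshoe** for a map $g$ consists of $p\ge2$ pairwise disjoint nonempty compact subsets $X_0,\dots,X_{p-1}$ of an arc $A$ such that, for each $k$,
$$X_0\cup\dots\cup X_{p-1}\subseteq g(X_k)\subseteq A,$$
and $g|_{X_k}$ is nondecreasing or nonincreasing in the order of $A$. The sets $X_k$ need not be connected.

**Theorem.** *For a Peano continuum $X$ the following are equivalent. Throughout, $f$ ranges over all continuous self-maps of $X$.*

1. *$X$ is thin.*
2. *$X$ contains no copy of the Gehman dendrite.*
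3. *For every $f$ and $0<h<h_{\rm top}(f)$, some iterate $f^m$ has a monotone $p$-horseshoe with $\log p>mh$.*
4. *For every $f$ and $0\le a\le b\le c<h_{\rm top}(f)$, there is an ergodic measure $\mu$ with*
$$\underline h(f,\mu)=a,\qquad \overline h(f,\mu)=b,\qquad h_\mu(f)=c.$$
5. *For every $f$, $\ \sup_x\underline h(f,x)=\sup_x\overline h(f,x)=h_{\rm top}(f)$.*
6. *There is no $f$ with $h_{\rm top}(f)=\infty$ and $\overline h(f,x)=0$ for all $x$.*

**Corollary.** *Let $X$ be thin and $0\le a\le b<h_{\rm top}(f)$. Then the level set*
$$\{x:\ \underline h(f,x)=a,\ \overline h(f,x)=b\}$$
*contains a Cantor set and has Bowen topological entropy $h_{\rm top}(f)$.*

*Proof.* Let $b<c<h_{\rm top}(f)$. By (4) and (K2), the set has full measure for an ergodic measure of entropy $c$. Its Bowen entropy is therefore at least $c$ [Bo, Theorem 1]. The measure is nonatomic, so the set contains a Cantor set. ∎

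These results improve (K4) in three ways.

* **The class of spaces is larger.** Thin continua include all tame graphs and all dendrites with countably many endpoints. They also include an interval with a null sequence of circles attached at a dense set, and the necklace obtained by replacing each gap of the Cantor set by a circle. No assumption is made on the map.
* **The class is optimal among Peano continua.** On every other one, for example the Sierpiński gasket or a compact connected manifold of dimension at least two, (K4) fails as badly as possible.
* **The conclusion is stronger, even on the interval.** Both correlation entropies are prescribed exactly, on a set of full entropy. By (K1), the inequalities $a\le b\le c\le h_{\rm top}(f)$ are necessary. The value $h_{\rm top}(f)$ must be excluded: [Šp, §4] gives an interval map that is a union of subsystems of strictly smaller entropy.

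We prove (1)⇒(3) in §§2–4, (3)⇒(4) in §5, and (6)⇒(2)⇒(1) in §6. The implication (4)⇒(5) follows from (K1) and (K2), and (5)⇒(6) is trivial.

Besides standard entropy theory [Wa], we use the following facts from [Na, Chapter VIII and Theorem 10.4].

* In a Peano continuum, connected open sets are arcwise connected, and each point has arbitrarily small neighbourhoods that are Peano continua.
* If a continuum has a subcontinuum that is not locally connected, then it contains a *convergence continuum*. This is a nondegenerate continuum $K$ that is a Hausdorff limit of continua disjoint from $K$.

## 2. Local structure of thin continua

This section is in the spirit of Whyburn's theory of local separating points [Wh]. We prove exactly what we need.

**Lemma 1.** *Let $X$ be thin, and let $E\subseteq X$ be nonempty, compact and without isolated points. There are compact sets $Q\subseteq T\subseteq X$ and a continuous map $\phi:T\to[0,1]$ with the following properties.*

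(a) *$E$ meets $\operatorname{int}T$, and $E\cap T\subseteq Q$.*

(b) *$\phi|_Q$ is injective, and $\phi(\partial T)\subseteq\{0,1\}\subseteq\phi(Q)$.*

(c) *$\phi^{-1}(\phi(q))=\{q\}$ for all but countably many $q\in Q$.*

(d) *For each component $(\phi(q),\phi(q'))$ of $[0,1]\setminus\phi(Q)$, where $q,q'\in Q$, the set*
$$B=\{q,q'\}\cup\phi^{-1}\big((\phi(q),\phi(q'))\big)$$
*is compact. For each $\varepsilon>0$, only finitely many of these sets have diameter greater than $\varepsilon$.*

We call $B$ a **bead** with *ends* $q,q'$.

*Proof.* Let $U$ range over a countable base of connected open sets. Let $u\ne v$ range over the points of a countable dense set that lie in $U$. Let $Q(U,u,v)$ be the intersection of all arcs from $u$ to $v$ in $U$. These countably many compact sets cover the local cut points. By Baire's theorem in $E$, there are one such set $Q_0=Q(U,u,v)$ and an open set $V\subseteq U$ with $\emptyset\ne E\cap V\subseteq Q_0$.

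Fix an arc from $u$ to $v$ in $U$ and identify it with $[0,1]$, so that $\{0,1\}\subseteq Q_0\subseteq[0,1]$. Since connected open sets are arcwise connected, we have:

(∗) If $r\in Q_0$, no connected subset of $U\setminus\{r\}$ meets both $[0,r)$ and $(r,1]$.

The components $W$ of $U\setminus Q_0$ are open, so there are countably many. The boundary of $W$ in $U$ is a nonempty subset of $Q_0$. By (∗), it is either one point $q$ or two consecutive points $q<q'$ of $Q_0$. Define $\phi:U\to[0,1]$ to be the identity on $Q_0$. On $W$, put $\phi=q$ in the first case, and in the second case put
$$\phi(x)=q+(q'-q)\frac{d(x,q)}{d(x,q)+d(x,q')}.$$

Continuity needs checking only at $q\in Q_0$. By symmetry it suffices to show $\limsup_{x\to q}\phi(x)\le q$ for $q<1$. Let $r\in Q_0$ with $r>q$, and let $N\subseteq U\setminus\{r\}$ be a connected neighbourhood of $q$. By (∗), $N\cap Q_0\subseteq[0,r)$. Every component $W$ meeting $N$ has a boundary point in $N$. Hence $\phi<r$ on $N$. This suffices if such points $r$ accumulate at $q$. Otherwise take $r$ to be the successor of $q$ in $Q_0$ and use the displayed formula.

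The fibre over $q\in Q_0$ consists of $q$ and the components with boundary $\{q\}$. It is therefore a singleton for all but countably many $q$. Since $E\cap V$ is uncountable, it contains a point $e$ that has a singleton fibre and is a limit of $Q_0$ from both sides.

Choose an open $G\ni e$ with $\overline G\subseteq V$. Choose $q_-<e<q_+$ in $Q_0$ with $[q_-,q_+]\cap\phi(\partial G)=\emptyset$, and put $T=\phi^{-1}[q_-,q_+]$. This set is the union of the arc $[q_-,q_+]$ and of components $W$ whose closures meet that arc. So $T$ is connected. It contains $e$ and misses $\partial G$, so it lies in $G$ and is compact. Put $Q=Q_0\cap T$. After rescaling $[q_-,q_+]$ to $[0,1]$, properties (a)–(c) hold.

A bead is obtained from the compact set $\phi^{-1}[\phi(q),\phi(q')]$ by deleting the open components with one boundary point. So it is compact.

Finally, let $x_n$ lie in pairwise distinct beads with left ends $q_n$, and suppose $x_n\to x$ and $q_n\to q$. Each $W$ is open and meets at most one bead, so $x\in Q$. Also $\phi(x_n)-\phi(q_n)\to0$, so $x=q$. By compactness this proves (d). ∎

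Given these data, define a continuous map $\pi:X\to\mathbb R/\mathbb Z$ by $\pi=\phi \bmod 1$ on $T$ and $\pi=0$ elsewhere. We regard $(0,1)$ as a subset of $\mathbb R/\mathbb Z$. Put
$$Q^*=\{q\in Q:\pi^{-1}(\pi(q))=\{q\}\}.$$
By (c), $Q\setminus Q^*$ is countable.

**Lemma 2.** *Every subcontinuum of a thin continuum is arcwise connected.*

*Proof.* It suffices to exclude a convergence continuum $K=\lim K_n$. Apply Lemma 1 with $E=K$. Then $K$ contains three points of $Q^*$. The connected set $\pi(K_n)$ avoids their three images, so it lies in one of the three complementary arcs. Thus $\pi(K)$ lies in the closure of one of these arcs. That closure contains only two of the three images, a contradiction. ∎

## 3. A counting lemma

Fix a thin $X$, a map $f$, and $Q,Q^*,\pi$ as above. A *path* is a continuous map $\gamma:J\to X$ of a compact, possibly degenerate, interval.

Given pairwise disjoint compact intervals $I_1,\dots,I_M\subset(0,1)$, call the sets $\pi^{-1}(I_i)$ **cells** and the sets $\pi^{-1}(\operatorname{int}I_i)$ **open cells**. A path $\gamma:J\to X$ is a **crossing** (of $I_i$) if $\pi\gamma(J)=I_i$. Its image then contains $Q^*\cap\pi^{-1}(I_i)$.

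The next proof uses Misiurewicz's observation [Mi] that an interval covers all but two of the disjoint intervals it meets. For an ergodic proof of his theorem, see [Bu]. We apply the observation only at visits to a set of small measure, so that the orbit needs no control between visits.

**Lemma 3.** *Let $\mu$ be ergodic and $0<h'<h_\mu(f)$. Let $O\subseteq(0,1)$ be an open interval with $\mu(Q\cap\pi^{-1}O)>0$. There are pairwise disjoint compact intervals $I_1,\dots,I_M\subset O$, with $\mu(Q\cap\pi^{-1}(\operatorname{int}I_i))>0$ for all $i$, such that the following hold.*

(a) *If $K$ is compact and $\mu(K)>0$, then some $f^t(K)$ meets three open cells. In particular $M\ge3$.*

(b) *Every path that meets three cells has a subpath that is a crossing.*

(c) *For all sufficiently large $n$ and every crossing $\gamma:J\to X$, there are $1\le t<n$ and at least $e^{h'n}$ compact intervals $J'\subseteq J$ such that each $f^t\gamma|_{J'}$ is a crossing. Any two of these intervals are mapped into different cells by $f^s\gamma$ for some $s\le t$.*

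*Proof.* **Choice of the cells.** Fix $h'<h''<h_\mu(f)$. Write $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$, and choose $\theta\in(0,\frac12)$ with
$$H(\theta)+\theta\log4<h''-h'.$$
The measure $\mu$ is nonatomic. So there is a compact $S\subseteq Q^*\cap\pi^{-1}O$ such that $0<\mu(S)<\theta$ and $\pi(S)$ contains no rational number. We may assume that $S$ is the support of $\mu|_S$.

Cover the Cantor set $\pi(S)$ by the interiors of pairwise disjoint compact intervals $I_1,\dots,I_M\subset O$, each meeting $\pi(S)$. The sets $S_i=S\cap\pi^{-1}(I_i)$ have positive measure. Together with $S_0=X\setminus S$ they form a partition $\mathcal P$.

Consider a refining sequence of such covers with mesh tending to $0$. In the natural extension, the two-sided names of an orbit for all these partitions determine its times of visit to $S$ and its positions at those times. Almost every orbit visits $S$ at arbitrarily negative times, so these names determine the whole orbit. Hence $h_\mu(f,\mathcal P)\to h_\mu(f)$ along the sequence. Fix a cover with $h_\mu(f,\mathcal P)>h''$.

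Let $K$ be compact with $\mu(K)>0$. By the Shannon–McMillan–Breiman and Birkhoff theorems, for large $n$ the points of $K$ have at least $e^{h''n}$ distinct $\mathcal P$-names of length $n$ with at most $\theta n$ nonzero letters. There are at most $e^{H(\theta)n}$ possible sets of nonzero positions. So for large $n$ there are times $0\le t_1<\dots<t_k<n$, with $k\le\theta n$, and a set $\mathcal W$ of names of points of $K$ with exactly these nonzero positions, such that
$$|\mathcal W|\ge(n+1)\,4^k e^{h'n}.\tag{3.1}$$
If each $f^t(K)$ met at most two open cells, we would have $|\mathcal W|\le2^k$. This proves (a).

**Children of a path.** Let $\eta:J\to X$ be a path, and lift $\pi\eta$ to $u:J\to\mathbb R$. For each $i$ we select compact subintervals of $J$, called *children with label $i$*.

* If $u(J)$ contains an integer translate of $I_i$, select one subinterval mapped onto one such translate. Call this child *full*. On it, $\eta$ is a crossing.
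* Otherwise, for each translate $I_i+z$ that meets $u(J)$, select one subinterval mapped onto $u(J)\cap(I_i+z)$.

In the second case the translate contains an endpoint of $u(J)$. Hence at most two children in total are not full, and each label occurs at most twice. This proves (b).

The $\pi\eta$-images of the children with label $i$ have union $\pi\eta(J)\cap I_i$. Since $S\subseteq Q^*$, it follows that
$$\eta(J)\cap S_i\subseteq\bigcup\{\eta(J'):J'\text{ is a child with label }i\}.\tag{3.2}$$

**Proof of (c).** Take $n$ so large that $e^{h'n}>M$ and (3.1) is available for each of $K=S_1,\dots,S_M$. Let $\gamma:J\to X$ cross $I_i$. Use the times and names for $K=S_i\subseteq\gamma(J)$.

Build a tree with root $J$ at level $0$. For $1\le j\le k$, the successors of a node $J'$ at level $j-1$ are the children of the path $f^{t_j}\gamma|_{J'}$. By induction and (3.2), for each $w\in\mathcal W$ some node at level $k$ has label sequence $w_{t_1}\dots w_{t_k}$.

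Let $N_j$ be the number of full nodes at level $j$, counting the root as full. Classify the nodes at level $k$ by the last full node on their branch. This gives
$$|\mathcal W|\le2^k\sum_{j=0}^kN_j.$$
By (3.1), $N_j\ge2^ke^{h'n}$ for some $j$, and necessarily $j\ge1$. At most $2^j$ nodes at level $j$ share a label sequence. So at least $e^{h'n}$ full nodes at level $j$ have distinct label sequences. These intervals satisfy (c) with $t=t_j$. Finally $t\ge1$, because $e^{h'n}>M$. ∎

## 4. Horseshoes: proof of (1)⇒(3)

Two crossings of the same cell can take different routes through the beads, so Lemma 3 does not yet give a covering relation. We first find an arc whose parts inside the beads can be ignored.

Let $0<h<h_{\rm top}(f)$. Let $E$ be the closure of the union of the supports of all ergodic measures of entropy greater than $h$. It is nonempty by the variational principle. It has no isolated points, since these measures are nonatomic. Apply Lemma 1 to $E$. A bead meets $E$ in at most its two ends. Therefore
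$$\nu(B)=0\quad\text{for every bead $B$ and every ergodic $\nu$ with }h_\nu(f)>h.\tag{4.1}$$
Since $E$ meets $\operatorname{int}T$, some ergodic $\mu$ with $h_\mu(f)>h$ has $\mu(T)>0$. Then $\mu(Q)>0$. Fix this $\mu$, and fix $h<h'<h_\mu(f)$.

Call a compact set $K$ **negligible** if $\mu(f^nK)=0$ for all $n\ge0$. Call a bead **blocking** if it contains no negligible continuum containing both its ends.

**Claim.** *There is an open interval $O\subseteq(0,1)$ with $\mu(Q\cap\pi^{-1}O)>0$ such that $\pi^{-1}O$ contains no blocking bead.*

*Proof.* Suppose not. Apply Lemma 3 with $O=(0,1)$. Then each open cell $\pi^{-1}(\operatorname{int}I_i)$ contains a blocking bead $B_i$. Put $\mathbf B=\bigcup_iB_i$.

Let $\mathcal K$ be the family of continua that lie in some $B_i$ and contain both its ends. This family is compact in the Hausdorff metric. Each $K\in\mathcal K$ has an iterate of positive measure. By Lemma 3(a), some $f^s(K)$ therefore meets three open cells. For fixed $s$, this is an open condition on $K$. So there is $N$ such that we can always take $s\le N$.

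Every crossing of $I_i$ has a subpath with image in $\mathcal K$. Indeed, take a minimal parameter interval whose image projects onto $\pi(B_i)$. Its interior is mapped into $B_i$. As $B_i$ is compact, its endpoints are mapped to the ends of $B_i$.

Choose $n$ so large that Lemma 3(c) holds and $h'n>hL$, where $L=n+N$. Starting from any crossing, perform the following *round*.

1. Pass to a subpath with image in $\mathcal K$.
2. Apply a suitable $f^s$ with $s\le N$, and pass to a crossing by Lemma 3(b).
3. Apply Lemma 3(c).

A round takes between $1$ and $L-1$ iterates and produces at least $e^{h'n}$ subpaths. Each lies in $\mathbf B$ at the start of the round and is mapped to a crossing at its end. Any two lie in different cells at some time during the round.

A crossing exists by Lemma 3(a),(b), since $X$ is path connected. Start with one, and repeat the rounds indefinitely on all resulting crossings. By nested intervals, each infinite branch yields a point of the compact forward invariant set
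$$Z=\bigcap_{j\ge0}\ \bigcup_{i=0}^{L-1}f^{-(j+i)}\mathbf B .$$
Let $\varepsilon>0$ be smaller than all distances between distinct cells. Branches that differ within the first $k$ rounds yield $(kL,\varepsilon)$-separated points. Hence
$$h_{\rm top}(f|_Z)\ge h'n/L>h.$$
So $Z$ carries an ergodic measure $\nu$ of entropy greater than $h$. By the definition of $Z$, $\nu(\mathbf B)\ge1/L$. This contradicts (4.1). ∎

**The arc.** Shrink $O$ so that its endpoints lie in $\pi(Q)$ and its closure lies in the original interval, keeping $\mu(Q\cap\pi^{-1}O)>0$. By Lemma 2, each bead contained in $\pi^{-1}\overline O$ contains a negligible arc joining its ends. Choose one such arc in each of these beads. Let $A$ be the union of the chosen arcs and $Q\cap\pi^{-1}\overline O$.

By Lemma 1(d), $A$ is an arc. We order it so that $\pi$ is strictly increasing on $A\cap Q$. The set $A\setminus Q^*$ is covered by countably many negligible arcs and points. Hence
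$$\mathcal N=\bigcup_{n\ge0}f^n(A\setminus Q^*)$$
is $\mu$-null, and $f(\mathcal N)\subseteq\mathcal N$.

Apply Lemma 3 to this $O$, obtaining new intervals $I_1,\dots,I_M$. Choose subarcs $A_i\subseteq A$ with $\pi(A_i)=I_i$, and put $D_i=A_i\setminus\mathcal N$. Then $D_i\subseteq Q^*$. Also $D_i\neq\emptyset$, because $A_i$ contains the set $Q^*\cap\pi^{-1}(I_i)$ of positive measure.

Take $n$ so large that Lemma 3(c) holds and $P=\lceil e^{h'n}/M\rceil>e^{hn}$. By that lemma and the pigeonhole principle, for each $i$ there are an index $j(i)$, a time $1\le t_i<n$, and $P$ pairwise disjoint subarcs $J\subseteq A_i$ with
$$\pi f^{t_i}(J)=I_{j(i)}.$$
Shrink each $J$ so that its endpoints are mapped to the two endpoints of $I_{j(i)}$.

**Inverse branches.** For $y\in D_{j(i)}$, let $\beta_J(y)$ be the first point $x\in J$ with $\pi f^{t_i}(x)=\pi(y)$. Since $y\in Q^*$, we have $f^{t_i}(x)=y$. Since $y\notin\mathcal N$ and $\mathcal N$ is forward invariant, $x\notin\mathcal N$. Thus
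$$\beta_J:D_{j(i)}\to D_i\cap J,\qquad f^{t_i}\circ\beta_J=\mathrm{id}.$$
By the intermediate value theorem, $\beta_J$ is strictly monotone.

The map $i\mapsto j(i)$ has a cycle $i_0,\dots,i_{l-1}$. Put $D=D_{i_0}$ and $m=t_{i_0}+\dots+t_{i_{l-1}}\le ln$. Choosing one of the $P$ arcs $J_r\subseteq A_{i_r}$ for each $r$ gives $p=P^l$ strictly monotone maps
$$\beta=\beta_{J_0}\circ\dots\circ\beta_{J_{l-1}}:D\to D,\qquad f^m\circ\beta=\mathrm{id}.$$
Put $X_\beta=\overline{\beta(D)}$. These sets are pairwise disjoint, because $f^{t_{i_0}+\dots+t_{i_{r-1}}}(X_\beta)\subseteq J_r$ for $0\le r<l$. By continuity, $f^m$ is monotone on $X_\beta$, and $f^m(X_\beta)=\overline D$. The set $\overline D$ lies in $A$ and contains every $X_\beta$.

So the sets $X_\beta$ form a monotone $p$-horseshoe for $f^m$, with $\log p>lnh\ge mh$. ∎

## 5. Prescribing the entropies: proof of (3)⇒(4)

We first work on a full shift. As in [Šp, §6], rare long repetitions will lower the correlation entropy. Here an odometer schedules them, which allows an exact computation.

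**Lemma 4.** *Let $q\ge2$ be an integer and $0\le a\le b\le c<\log q$. There is an ergodic shift-invariant measure $\nu$ on $\{0,\dots,q\}^{\mathbb N_0}$, of entropy $c$, such that the sums $\Sigma_n=\sum_{|w|=n}\nu[w]^2$ satisfy*
$$\liminf_n-\tfrac1n\log\Sigma_n=a,\qquad\limsup_n-\tfrac1n\log\Sigma_n=b.$$

*Proof.* **Step 1: run lengths.** Put $\Lambda=\log4$. We choose a nondecreasing sequence of integers $\ell_k\ge0$, with $\ell_k\le k^2$ for large $k$, such that
$$R(n)=\min_{k\ge1}\big\{\Lambda k+c\,(n-\ell_k)^+\big\}$$
satisfies $\liminf R(n)/n=a$ and $\limsup R(n)/n=b$.

If $b=0$, take $\ell_k=k^2$. If $b>0$, put $a_j=\max(a,b/j)$ and $k_j=(j!)^2$ for $j\ge1$, and set
$$\ell_k=\big\lfloor\Lambda\max(k/b,\ k_j/a_j)\big\rfloor\qquad(k_j\le k<k_{j+1}).$$
Then $\ell_k\le\Lambda k^{3/2}/b$. Since $a\ell_k\le\Lambda k$ and $a\le c$, we have $R(n)\ge an$. The choice $k=\lceil bn/\Lambda\rceil$ gives $R(n)\le bn+\Lambda$. Both bounds are asymptotically attained:

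* For $n=\lfloor\Lambda k_j/a_j\rfloor$, the choice $k=k_j$ gives $R(n)\le a_j(n+1)$.
* For $n=\lfloor\Lambda k_j/b\rfloor$, each $k\ge k_j$ has $\Lambda k\ge bn$, while each $k<k_j$ has $b\ell_k\le\Lambda k+\Lambda k_j/j$. As $c\ge b$, this gives $R(n)\ge bn-\Lambda k_j/j=bn-o(n)$.

**Step 2: the measure.** Let $\lambda$ be Haar measure on the $2$-adic integers $\mathbb Z_2$, and put
$$\Omega_k=\{0,\dots,\ell_k-1\}+2^k\mathbb Z_2.$$
Choose $k_0$ so large that $\ell_k\le k^2$ for $k\ge k_0$, and $\Omega=\bigcup_{k\ge k_0}\Omega_k$ satisfies $(1-\lambda(\Omega))\log q\ge c$. In terms of binary digits, let
$$\Delta=\Big\{\textstyle\sum_{i\ge0}z_i2^i\in\mathbb Z_2:\ \sum_{i\ge0}z_i2^{-i-1}<t\Big\}.$$
By continuity, choose $t\in[0,1]$ so that $F=\Delta\setminus\Omega$ has $\lambda(F)\log q=c$. For each $s$, at most one residue class modulo $2^s$ meets both $\Delta$ and its complement.

Let $z$ have law $\lambda$. Independently, let $\xi_0,\xi_1,\dots$ be independent and uniform on $\{1,\dots,q\}$. Put $u_i=\mathbf 1_F(z+i)$, and let $\nu$ be the law of the sequence $x_i=u_i\xi_i$.

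The measure $\nu$ is a factor of the product of an odometer and a Bernoulli shift, so it is ergodic. The process $(u_i)$ has zero entropy, so $\nu$ has entropy $\lambda(F)\log q=c$. It remains to prove
$$-\log\Sigma_n=R(n)+o(n).\tag{5.1}$$

**Step 3: counting free positions.** Let $r=\lceil n^{1/4}\rceil$, with $n$ so large that $r\ge k_0$ and $2^r>n+n^4$. Put $F_s=\Delta\setminus\bigcup_{k_0\le k\le s}\Omega_k$. Uniformly in $z$ and in integer intervals $I\subseteq[0,n)$,
$$\#\{i\in I:z+i\in F_r\}=\lambda(F)|I|+o(n).\tag{5.2}$$
Indeed, for fixed $s$ the count for $F_s$ is $\lambda(F_s)|I|+O(n2^{-s}+2^s)$. The count for $F_s\setminus F_r$ is at most $n\sum_{k>s}k^22^{-k}+r^3$. Divide by $n$, let $n\to\infty$, and then let $s\to\infty$.

Let $k^*$ be the supremum of $r$ and all $k>r$ for which $\{z,\dots,z+n-1\}$ meets $\Omega_k$. For a given $k>r$, this meeting has probability at most $(n+k^2)2^{-k}$. Hence, for large $n$,
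$$\lambda(k^*=k)\le2^{-k}e^{o(n)}\quad(r\le k\le n^2),\qquad\lambda(k^*>n^2)\le2^{-n^2/2},$$
with $o(n)$ uniform in $k$.

Suppose $k^*=k\le n^2$. If $0\le i<n$ and $z+i\in\Omega_j$ with $j>r$, then there is an integer $i_0$ with
$$z+i_0\in2^j\mathbb Z_2,\qquad 0\le i-i_0<\ell_j\le\ell_k\le n^4.\tag{5.3}$$
The interval $(-n^4,n)$ contains at most one $i_0$ with $z+i_0\in2^r\mathbb Z_2$. So all these positions $i$ lie in one interval of length $\ell_k$. Write $u=u_0\dots u_{n-1}$ and $|u|=\sum_{i<n}u_i$. By (5.2),
$$|u|\log q\ge c\,(n-\ell_k)^+-o(n).$$

**Step 4: proof of (5.1).** Since $R(n)=O(n)$, Step 3 gives
$$\begin{aligned}\Sigma_n^{1/2}&=\Big(\sum_u\mathbb P(u)^2q^{-|u|}\Big)^{1/2}\le\mathbb E\,q^{-|u|/2}\\&\le2^{-n^2/2}+e^{o(n)}\sum_{k=r}^{n^2}2^{-k}e^{-c(n-\ell_k)^+/2}\le e^{-R(n)/2+o(n)}.\end{aligned}$$

For the reverse bound, let $k$ be the larger of $r$ and a minimizer in the definition of $R(n)$. Then $k=O(n)$ and $\Lambda k+c(n-\ell_k)^+\le R(n)+o(n)$. For large $n$, the event
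$$\mathcal E=\{z\equiv2^k \bmod 2^{k+1}\}\cap\{k^*\le n^2\}$$
has probability at least $2^{-k-2}$.

On $\mathcal E$, condition (5.3) forces $i_0=0$ and $j\le k$. Hence $u_i=0$ for $i<\ell_k$, and $u_i=\mathbf 1_{F_r}(z+i)$ for $\ell_k\le i<n$. Since $z\equiv0 \bmod 2^r$, the word $u$ takes at most two values on $\mathcal E$. By (5.2), the word $x_0\dots x_{n-1}$ takes at most $e^{c(n-\ell_k)^++o(n)}$ values there. The Cauchy–Schwarz inequality yields
$$\Sigma_n\ge4^{-k-2}e^{-c(n-\ell_k)^+-o(n)}\ge e^{-R(n)-o(n)}.$$
This proves (5.1). ∎

*Proof of (3)⇒(4).* Take a monotone $p$-horseshoe $X_0,\dots,X_{p-1}\subseteq A$ for $g=f^m$, with $\log p>mc$. The sets $\bigcap_{j<l}g^{-j}X_{w_j}$ form a monotone $p^l$-horseshoe for $g^l$. So we may assume $\log(p-1)>mc$.

Let $Y=\bigcap_{j\ge0}g^{-j}(X_0\cup\dots\cup X_{p-1})$. The itinerary map $\kappa$ is a factor map from $(Y,g)$ onto the full $p$-shift. Let $\nu$ be given by Lemma 4 for $q=p-1$ and the triple $(ma,mb,mc)$. Let $\nu'$ be an ergodic lift of $\nu$ to $Y$.

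Given $\varepsilon>0$, partition $A$ into $N_\varepsilon$ order intervals of diameter at most $\varepsilon$. For a word $w$ of length $n$, each $g^j$ with $j<n$ is monotone on $\kappa^{-1}[w]$. It therefore pulls this partition back to at most $N_\varepsilon$ order-convex subsets of $\kappa^{-1}[w]$. The common refinement splits $\kappa^{-1}[w]$ into at most $nN_\varepsilon$ Borel sets of $d_n$-diameter at most $\varepsilon$, where $d_n$ now refers to $g$. This has two consequences.

First, every fibre of $\kappa$ has zero topological entropy. By [LW], $h_{\nu'}(g)$ exceeds the entropy of $\nu$ by at most the $\nu$-average of the fibre entropies. So $h_{\nu'}(g)=mc$.

Second, let $\varepsilon$ be smaller than the distances between the sets $X_k$. Then
$$\frac{\Sigma_n}{nN_\varepsilon}\le c_n(\nu',\varepsilon)\le\Sigma_n,$$
where the first inequality is Cauchy–Schwarz. Thus $\underline h(g,\nu')=ma$ and $\overline h(g,\nu')=mb$. By (K2) and (K3), $\underline h(f,y)=a$ and $\overline h(f,y)=b$ for $\nu'$-a.e. $y$.

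The measure $\mu=\frac1m\sum_{j<m}f^j_*\nu'$ is $f$-ergodic and has entropy $c$. Since $\nu'\le m\mu$, (K2) gives $\underline h(f,\mu)=a$ and $\overline h(f,\mu)=b$. ∎

## 6. The converse implications

*Proof of (2)⇒(1).* Suppose $X$ is not thin. Then the points that are not local cut points include a nonempty set $P$ without isolated points.

Let $N\subseteq X$ be a Peano continuum and $x\in P\cap\operatorname{int}N$. Then $N\setminus\{x\}$ is connected, since a separation would disconnect $W\setminus\{x\}$ for any connected open $W$ with $x\in W\subseteq N$. Hence $N\setminus\{x\}$ is arcwise connected.

For binary words $w$ we construct Peano continua $N_w$ whose interiors meet $P$, together with points $z_w\in N_w$. Start with $N_\emptyset=X$ and any $z_\emptyset$.

Given $N_w$ and $z_w$, choose distinct points $x_0,x_1\in P\cap\operatorname{int}N_w$, both different from $z_w$. Take an arc from $z_w$ to $x_0$ in $N_w\setminus\{x_1\}$. Follow an arc in $N_w\setminus\{x_0\}$ from $x_1$ towards $z_w$ until it first meets the previous arc, at a point $v_w$. We obtain three legs
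$$[z_w,v_w],\qquad[v_w,x_0],\qquad[v_w,x_1]$$
that meet only at $v_w$. Only the first can be degenerate.

Choose disjoint Peano continua $N_{w0},N_{w1}\subseteq N_w$ of diameter less than $2^{-|w|}$, such that $N_{wi}$ is a neighbourhood of $x_i$ and misses the two legs not containing $x_i$. Let $z_{wi}$ be the first point of $[v_w,x_i]$ in $N_{wi}$.

Map the vertex $w$ of the binary tree to $v_w$. Map the edge from $w$ to $wi$ homeomorphically onto $[v_w,z_{wi}]\cup[z_{wi},v_{wi}]$. Map each end of the tree to the intersection of the corresponding nested sets $N_w$.

This map is continuous, since the subtree rooted at $w$ goes into $N_w$. It is injective, since the part built before entering $N_{wi}$ meets $N_{wi}$ only at $z_{wi}$, and $z_{wi}\notin N_{wi0}\cup N_{wi1}$. Thus $X$ contains a Gehman dendrite. ∎

*Proof of (6)⇒(2).* Suppose $X$ contains a Gehman dendrite $G$. Let $(Z,\sigma)$ be the subshift from (K5). The one-point compactification $C$ of $Z\times\mathbb N$ is a Cantor set. Define
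$$\tau(z,k)=(\sigma^kz,k),\qquad\tau(\infty)=\infty.$$
Then $\tau$ is continuous and $h_{\rm top}(\tau)=\infty$. By (K3), all its local correlation entropies vanish.

Identify $C$ with the set $\{0,1\}^{\mathbb N}$ of ends of $G$. We extend $\tau$ to $G$ by a variant of the standard construction for subshifts (see [LOZ]). Fix the root. Send each other vertex $w$ to the longest word $\hat w$ of length less than $|w|$ that is a prefix of every sequence in $\tau([w])$. Map each edge onto the possibly degenerate arc joining the images of its vertices.

The word $\hat w$ is a prefix of $\widehat{wi}$, and $|\hat w|\to\infty$ as $|w|\to\infty$ by uniform continuity. So the extension is continuous. Depth strictly decreases on vertices other than the root, so every point of $G\setminus C$ eventually reaches the root.

Dendrites are absolute retracts [Ku, §53], so there is a retraction $r:X\to G$. The map $f=\tau\circ r$ has infinite entropy. Every $f$-orbit eventually lies in $C$ or is eventually fixed. Local correlation entropies are unchanged by deleting finitely many terms of the orbit, and they are invariant under topological conjugacy. Hence $\overline h(f,x)=0$ for all $x\in X$, and (6) fails. ∎

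This completes the proof of the Theorem.
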